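\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\title{Cellular decompositions of an analytic map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cellular map; regular cell decomposition; subanalytic set; simplicial blow-up}
\subjclass[2020]{32B25, 57Q15, 57N60, 32S60}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tc}{{\mathtt c}}
\newcommand{\ov}{\overline}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\begin{abstract}
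J.-P.~Brasselet constructed bivariant Chern classes for the analytic maps which are cellular, that is, which send the cells of a decomposition of the source onto the cells of a decomposition of the target, with constant rank. It is conjectured that this hypothesis always holds. For compact real or complex analytic spaces of any dimension, we prove the conjecture for CW decompositions. For regular decompositions, whose closed cells are embedded balls, we prove it after multiplying the source by a torus. We do not know whether the torus can be removed.
\end{abstract}

\maketitle

Let $f\colon X\to Y$ be an analytic map between compact real or complex analytic spaces. The two spaces can be triangulated, but the blow-up of a point shows that $f$ cannot always be made simplicial. In \cite{Br}, J.-P.~Brasselet constructs the bivariant Chern classes predicted by W.~Fulton and R.~MacPherson \cite{FM} under a weaker hypothesis. He requires $f$ to be \emph{cellular}: there are cell decompositions of $X$ and $Y$ such that $f$ sends each open cell onto an open cell, with constant rank. It is conjectured that this hypothesis is always satisfied; see the introduction of S.~Yokura's paper \cite{Yo}.

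Earlier results mainly concern maps which can be triangulated. These include maps with finite fibres (R.~Hardt \cite{Ha2}), Thom maps (M.~Shiota \cite{Sh}) and maps to a smooth curve, whose cellularity J.~Zhou \cite{Zh} deduces from the work of B.~Teissier \cite{Te}. For a general map, \cite{Te} gives triangulations after local blow-ups of the target. In low dimensions, cylindrical decompositions into balls are studied by S.~Basu, A.~Gabrielov and N.~Vorobjov \cite{BGV}, and by J.~Davenport, A.~Locatelli and G.~Sankaran \cite{DLS}.

The conjecture has two forms, according to whether the decompositions are CW decompositions or are required to be \emph{regular}, with closed cells homeomorphic to balls (Definition~\ref{def:cell}). We work with compact subanalytic sets. They include the compact analytic spaces, which embed analytically in Euclidean spaces \cite{ABT}. The first form holds in this generality.

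\begin{theorem}\label{thm:CW}
Let $f\colon X\to Y$ be a continuous subanalytic map between compact subanalytic sets, and let $\cA$, $\cB$ be finite families of subanalytic subsets of $X$ and $Y$. Then $f$ is cellular for a cell decomposition of $X$ compatible with $\cA$ and a regular cell decomposition of $Y$ compatible with $\cB$.
\end{theorem}

This statement is close to Hardt's stratification and triviality theorems \cite{Ha1}, \cite{Ha3}, to which it adds characteristic maps. The real difficulty is the regularity of the cells of the source. Our main result obtains it for every map, with no modification of the target, at the cost of a factor $\T^N=(\R/2\Z)^N$.

\begin{theorem}\label{thm:regular}
The decompositions of Theorem~\ref{thm:CW} can be chosen so that, for every sufficiently large $N$, the space $X\times \T^N$ has a regular cell decomposition for which the two maps
$$X\times \T^N\xrightarrow{\ \mathrm{pr}\ }X\xrightarrow{\ f\ }Y$$
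are cellular. In particular, if $f$ is a holomorphic map between compact complex spaces and $A$ is a complex torus of sufficiently large dimension, then the holomorphic map $f\circ\mathrm{pr}\colon X\times A\to Y$ is cellular for regular decompositions of its source and its target.
\end{theorem}

Thus the regular form of the conjecture is true stably. We do not prove it with $N=0$, and that case remains open.

The cells of $X\times\T^N$ are the sets
\begin{equation}\label{equa:shear}
E(C,\sigma)=\{(x,s(x)+u)\mid x\in C,\ u\in\sigma\},
\end{equation}
where $C$ is a cell of $X$, $\sigma$ is a small cube of the torus, and $s\colon X\to\R^N$ is continuous on each cell but not on $X$. Near the frontier of $C$, the map $s$ records the direction of approach. It is given by the coordinates of the simplicial blow-up, which replaces a join $\Delta_0\ast\dots\ast\Delta_j$ by the prism $\tc\Delta_0\times\dots\times\tc\Delta_{j-1}\times\Delta_j$. This blow-up comes from intersection cohomology; see J.-P.~Brasselet, G.~Hector and M.~Saralegi \cite{BHS}, and D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e \cite{CST}. We apply it to a triangulation whose normal links are constant along the cells.

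In the last section, we comment on algebraic maps and on bivariant homology, and we illustrate the role of the torus by an example.

\tableofcontents

Subanalytic means globally subanalytic, which is no restriction for bounded subanalytic subsets of a Euclidean space. Analytic means real analytic. A partition is \emph{compatible} with a family of sets if each of its members is contained in, or disjoint from, each set of the family. We denote by $|\cdot|$ the supremum norm of a vector and by $\tc P$ the closed cone on a compact space $P$.

\section{Background on subanalytic sets and cell-like maps}\label{sec:recall}

\begin{definition}\label{def:cell}
A \emph{cell decomposition} of a compact subset of an analytic manifold is a finite CW decomposition whose open cells, simply called \emph{cells}, are analytic submanifolds, and in which the closure of each cell is a union of cells. It is \emph{regular} if each pair $(\ov C,C)$ is homeomorphic to the pair formed by a closed ball and its interior. A continuous map is \emph{cellular} if it sends each cell onto a cell by an analytic submersion.
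\end{definition}

We use the dimension theory of subanalytic sets and the following facts. The first two can be found in \cite[Section 4]{DM}.

\begin{enumerate}[(S1)]
\item If $g$ is a subanalytic map on a set $P$ of dimension at most $k$, there is a subanalytic open subset $O\subset P$, with $\dim(P\setminus O)<k$, which is an analytic $k$-manifold (possibly empty) on which $g$ is analytic. If $g|_O$ takes its values in an analytic $n$-manifold, its critical values form a subanalytic set of dimension less than~$n$.
\item (Hardt's triviality theorem.) The target of a continuous subanalytic map has a finite subanalytic partition such that, over each piece, the map is subanalytically trivial. The trivializations can be required to respect finitely many subanalytic subsets of the source.
\item A compact subanalytic set has a subanalytic triangulation compatible with any finite family of subanalytic subsets \cite{Ha2}. Subanalytic triangulations of a compact set and of finitely many closed subsets are unique up to PL homeomorphism \cite{SY}. In particular, if two polyhedra are subanalytically homeomorphic near two corresponding points, the links of these points are PL homeomorphic.
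\end{enumerate}

For PL topology we refer to \cite{RS}. We recall that a cone is collapsible, that a regular neighborhood of a collapsible polyhedron in a closed PL manifold is a ball, and that the closure of the complement of a PL $k$-ball in a PL $k$-sphere is a PL ball (Newman's theorem).

We also need four results of geometric topology; see \cite{Da} for a general account.

\begin{enumerate}[(T1)]
\item Let $g\colon P\to P'$ be a continuous surjection between compact polyhedra whose fibres are contractible polyhedra. Then $g^{-1}(U)\to U$ is a homotopy equivalence for each open set $U\subset P'$ \cite{La}.
\item A compact polyhedron in which the link of every point has the homotopy type of $S^{m-1}$ is a topological $m$-manifold. This is elementary for $m\leq 3$, follows from the Poincar\'e conjecture for $m=4$, and is a theorem of R.~Edwards \cite{Ed} for $m\geq5$.
\item Let $g$ be a continuous surjection between closed topological $m$-manifolds. Suppose that each fibre is the intersection of a sequence of closed $m$-balls, each lying in the interior of the preceding one. Then $g$ is a uniform limit of homeomorphisms. This is classical for $m\leq2$; see \cite{Ar} for $m=3$, \cite{Qu} for $m=4$ and \cite{Si} for $m\geq5$.
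\item The homeomorphism group of a closed topological manifold is locally contractible \cite{EK}.
\end{enumerate}

\section{Adapted triangulations and simplicial blow-up}\label{sec:blowup}

In this section $f\colon X\to Y$, $\cA$ and $\cB$ are as in Theorem~\ref{thm:CW}, and $\dim Y\leq n$. We first decompose $f$ over the generic part of $Y$.

\begin{definition}\label{def:fibred}
Let $B\subset Y$ be a subanalytic set which is an analytic manifold, and let $X'$ be a closed subset of $f^{-1}(B)$. A \emph{fibred partition} of $X'$ over $B$ is a finite partition into subanalytic sets $C$ with the following properties.
\begin{enumerate}[(i)]
\item The set $C$ is an analytic submanifold and $f\colon C\to B$ is an analytic submersion.
\item The set $C^+=\ov C\cap f^{-1}(B)$ is a union of members of the partition.
\item For some closed simplex $\Delta$, there is a subanalytic homeomorphism $B\times\Delta\to C^+$ over $B$ which sends $B\times\Int\Delta$ onto $C$.
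\end{enumerate}
\end{definition}

A fibred partition restricts to a fibred partition over any subanalytic open subset of $B$.

\begin{proposition}\label{prop:generic}
There is a subanalytic triangulation of $Y$, compatible with $\cB$, such that $f^{-1}(B)$ has a fibred partition compatible with $\cA$ over each open $n$-simplex $B$.
\end{proposition}

\begin{proof}
By (S1), choose a subanalytic open set $U\subset Y$ which is an analytic $n$-manifold, with $\dim(Y\setminus U)<n$. To \emph{shrink} $U$ means to remove from it a closed subanalytic set of dimension less than $n$. We prove the next assertion by induction on $e$, for an arbitrary finite family $\cA$.

\emph{If $X'$ is a closed subanalytic subset of $f^{-1}(U)$ whose fibres have dimension at most $e$, then, after shrinking $U$, the part of $X'$ over each component of $U$ has a fibred partition compatible with $\cA$.}

There is nothing to prove for $e=-1$. For $e\geq0$, let $O\subset X'$ be given by (S1) with $k=n+e$. After shrinking $U$, the map $f|_O$ is a submersion and the fibres of $X'\setminus O$ have dimension less than $e$. We shrink again, using (S2), and triangulate one compact fibre over each component $U_1$ of $U$. This gives a finite complex $F$ of dimension at most $e$ and a subanalytic homeomorphism
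$$\theta\colon U_1\times |F|\to X'\cap f^{-1}(U_1)$$
over $U_1$, such that the sets $C_\alpha=\theta(U_1\times\Int\alpha)$, $\alpha\in F$, are compatible with $\cA$ and $O$.

If $\dim\alpha=e$, then $C_\alpha$ is an open subset of $O$, so it satisfies (i) and (iii). We apply the induction hypothesis to the union, over all the components $U_1$, of the $C_\beta$ with $\dim\beta<e$, and to the family formed by these $C_\beta$. Over the components of the new set $U$, the resulting partition and the restrictions of the $C_\alpha$ with $\dim\alpha=e$ satisfy (i), (ii) and (iii). This proves the assertion.

Now take $X'=f^{-1}(U)$, and triangulate $Y$ compatibly with $\cB$ and with the final set $U$. Each open $n$-simplex is an open subset of a component of $U$.
\end{proof}

We identify a simplex of a simplicial complex with its set of vertices. Given a triangulation, we say that a simplex \emph{lies in} a subset if the image of its interior is contained in this subset.

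\begin{definition}\label{def:adapted}
A \emph{decomposition of $f$} consists of a regular cell decomposition of $Y$, whose cells are subanalytically homeomorphic to open simplices, and of a fibred partition of $f^{-1}(B)$ over each cell $B$. The members of these partitions are called the \emph{cells of $X$}. The \emph{level} of such a cell, or of any of its points, is $\dim B$.

An \emph{adapted triangulation} is a subanalytic triangulation $h\colon|K|\to X$, with a partition $V=V_0\sqcup\dots\sqcup V_n$ of the vertices of $K$, satisfying the two conditions below.
\begin{enumerate}[(a)]
\item Each simplex $\tau$ lies in a cell, whose level is the largest $i$ with $\tau\cap V_i\neq\emptyset$.
\item Let $\tau$ and $\tau'$ lie in the same cell of level $i$, and let $\lambda\subset V_{i+1}\cup\dots\cup V_n$. Then $\tau\cup\lambda\in K$ if and only if $\tau'\cup\lambda\in K$, and in this case these two simplices lie in the same cell.
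\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:adapted}
The map $f$ has a decomposition, compatible with $\cA$ and $\cB$, which admits an adapted triangulation.
\end{proposition}

\begin{proof}
We argue by induction on $n$, starting from the empty case $n=-1$. Proposition~\ref{prop:generic} gives the $n$-cells of $Y$ and the cells of level $n$ of $X$. Let $Z$ be the $(n-1)$-skeleton of the triangulation of $Y$, and set $W=f^{-1}(Z)$. Choose a subanalytic triangulation $g\colon|M|\to X$ compatible with $W$, with $\cA$ and with the cells of level $n$. After a barycentric subdivision, the subcomplex $M_W$ corresponding to $W$ is full. Let $V_n$ be the set of vertices of $M$ outside $M_W$.

We apply the induction hypothesis to $f\colon W\to Z$, with the families of open simplices of $W$ and of $Z$. We obtain a decomposition of this map and an adapted triangulation $h'\colon|K'|\to W$. Together with the cells already chosen, this is a decomposition of $f$ compatible with $\cA$ and $\cB$. Indeed, the closure of an $n$-cell of $Y$ is a closed simplex, whose boundary is a union of cells of $Z$.

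Each simplex $\tau$ of $K'$ lies in a cell of $W$, and this cell is contained in a single open simplex $c(\tau)$ of $M_W$. Thus $c(\tau)$ depends only on the cell in which $\tau$ lies. We set $c(\emptyset)=\emptyset$. By continuity, $\tau_1\subset\tau$ implies $c(\tau_1)\subset c(\tau)$. Therefore the non-empty sets
$$\tau\cup\lambda,\qquad \tau\in K'\cup\{\emptyset\},\quad\lambda\subset V_n,\quad c(\tau)\cup\lambda\in M,$$
form a simplicial complex $K$ containing $K'$. In join coordinates, we define
$$\psi\colon|K|\to|M|,\qquad \psi\big((1-t)a+tb\big)=(1-t)\,g^{-1}h'(a)+tb,$$
where $a\in|K'|$ and $b$ is supported on $V_n$. If $a$ has support $\tau$, then $g^{-1}h'(a)$ has support $c(\tau)$. As $M_W$ is full, the definition of $K$ shows that $\psi$ is a bijection. It is continuous and subanalytic, and it sends the interior of $\tau\cup\lambda$ into the interior of $c(\tau)\cup\lambda$. Hence $h=g\circ\psi$ is a triangulation which extends $h'$ and satisfies (a).

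Condition (b) is trivial for $i=n$. For $i<n$, write $\lambda=\lambda'\sqcup\lambda_n$ with $\lambda_n=\lambda\cap V_n$. By induction, $\tau\cup\lambda'\in K'$ if and only if $\tau'\cup\lambda'\in K'$. In that case these simplices lie in the same cell, so they have the same image $\kappa$ under $c$. If $\lambda_n=\emptyset$, we are done. Otherwise, each of $\tau\cup\lambda$ and $\tau'\cup\lambda$ belongs to $K$ exactly when $\kappa\cup\lambda_n\in M$. Both then lie in the cell which contains the interior of $\kappa\cup\lambda_n$.
\end{proof}

We fix such a decomposition and identify $X$ with $|K|\subset\R^V$. A point of $X$ is written $x=(x_0,\dots,x_n)$, where $x_i\in\R^{V_i}$ is its block of barycentric coordinates of index $i$. Let $N=\#V+n+1$. A point of $\R^N$ is written
$$y=(y_0,\dots,y_n),\qquad y_i=(a_i,q_i)\in\R^{V_i}\times\R,$$
and $\supp y\subset V$ denotes the support of $(a_0,\dots,a_n)$. We set $r_i(x)=\max_{l\geq i}|x_l|$ and $r_{n+1}(x)=0$, and we define $s\colon X\to[0,1]^N$ by
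\begin{equation}\label{equa:s}
s_i(x)=\begin{cases}
\big(x_i,\,r_{i+1}(x)\big)/r_i(x)&\text{if } r_i(x)>0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $x$ has level $j$, then $|s_i(x)|=1$ for $i\leq j$ and $s_i(x)=0$ for $i>j$. Moreover $\supp s(x)=\supp x$.

\begin{definition}\label{def:blowup}
The \emph{blow-up} of a cell $C$ of level $j$ is the set $\tC$ of the points $y\in[0,1]^N$ such that
$$|y_i|=1\ \text{ for } i\leq j,\qquad q_j=0,\qquad y_i=0\ \text{ for } i>j,$$
and $\supp y$ is a simplex of $K$ lying in $C^+$. The \emph{blow-down} $\mu\colon\tC\to X$ is given by
\begin{equation}\label{equa:mu}
\mu(y)=\rho\cdot(a_0,\ q_0a_1,\ q_0q_1a_2,\ \dots,\ q_0\cdots q_{n-1}a_n),
\end{equation}
where $\rho>0$ is chosen so that the coordinates add up to $1$.
\end{definition}

The vector in \eqref{equa:mu} is not zero, because $|a_i|=1$ for the first $i$ with $q_i=0$. Its support is a face of $\supp y$, so $\mu$ is a continuous semialgebraic map with values in $\ov C$.

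The set $\tC$ is a union of open faces of $[0,1]^N$. It is also closed. Indeed, the support of a limit point still meets $V_j$, and the points of level $j$ of $\ov C$ are those of $C^+$. Thus $\tC$ is a cubical complex. Its part coming from a simplex $\Delta_0\ast\dots\ast\Delta_j$ is the prism $\tc\Delta_0\times\dots\times\tc\Delta_{j-1}\times\Delta_j$, with each factor in its usual cubical form (see \cite[Chapter 4]{BP}).

\begin{proposition}\label{prop:fibres}
Let $C$ be a cell of level $j$.
\begin{enumerate}[(i)]
\item The map $\mu$ restricts to a homeomorphism from $\{y\in\tC\mid q_0\cdots q_{j-1}>0\}=\mu^{-1}(C^+)$ onto $C^+$, with inverse $s$. Moreover $\mu(\tC)=\ov C$.
\item For each cell $C'$ of $X$, there is a union $Q(C',C)$ of closed faces of $[0,1]^N$, possibly empty, such that
$$\mu^{-1}(w)=s(w)+Q(C',C)\qquad\text{for all } w\in C'.$$
\end{enumerate}
\end{proposition}

\begin{proof}
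Let $y\in\tC$, let $i\leq j$ be the first index with $q_i=0$, and set $x=\mu(y)$. Then $x$ has level $i$. Since $\max(|a_l|,q_l)=1$, a descending induction gives $r_l(x)=\rho\,q_0\cdots q_{l-1}$ for $l\leq i$. Hence
$$s(\mu(y))=(y_0,\dots,y_i,0,\dots,0).$$
Conversely, let $w$ have level $i$ and suppose that $y\in\tC$ satisfies $y_l=s_l(w)$ for $l\leq i$. Then $q_i=0$ and $q_0\cdots q_{l-1}a_l=w_l/r_0(w)$ for all $l$, so $\mu(y)=w$. We have shown that
\begin{equation}\label{equa:fibre}
\mu^{-1}(w)=\{y\in\tC\mid y_l=s_l(w)\text{ for } l\leq i\}.
\end{equation}
The case $i=j$ gives the first assertion of (i), since $s$ is continuous on the points of level $j$. The compact set $\mu(\tC)$ lies between $C$ and $\ov C$, which gives the second one.

Let $w$ belong to a cell $C'$ of level $i$. If $i>j$, the fibre is empty. If $i\leq j$, then \eqref{equa:fibre} reads $\mu^{-1}(w)=s(w)+Q$, where $Q$ is the set of the points $y\in[0,1]^N$ such that
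$$y_l=0\ \text{ for } l\leq i\text{ or } l>j,\qquad |y_l|=1\ \text{ for } i<l\leq j,\qquad q_j=0,$$
and $\supp w\cup\supp y$ is a simplex lying in $C^+$. As $C^+$ is a union of cells, condition (b) of Definition~\ref{def:adapted} shows that $Q$ does not depend on $w\in C'$. It is a union of open faces of the cube, and it is closed because $\mu^{-1}(w)$ is closed.
\end{proof}

\begin{proposition}\label{prop:ball}
The polyhedron $\tC$ is a PL ball with interior $\mu^{-1}(C)$.
\end{proposition}

\begin{proof}
The open subset $\mu^{-1}(C^+)$ of $\tC$ is subanalytically homeomorphic to the product of an open simplex and a closed simplex. By (S3), it is a PL manifold with boundary, and its interior is $\mu^{-1}(C)$.

Consider any other point of $\tC$, and let $I\neq\emptyset$ be the set of the indices $i<j$ for which $q_i=0$ at this point. Take the neighborhood defined by $q_i<1$ for $i\in I$ and $q_i>0$ for $i<j$, $i\notin I$. For $i\in I$, the condition $|y_i|=1$ becomes $|a_i|=1$ there, and $q_i$ is free. This neighborhood is therefore a product $P\times[0,1[^I$, with $P$ an open subset of a polyhedron. Its open subset $P\times\,]0,1[^I$ is contained in $\mu^{-1}(C^+)$, so it is a PL manifold. If an iterated suspension of a polyhedron is a PL sphere or ball, so is the polyhedron, being a link in it. Hence $P$ is a PL manifold, possibly with boundary. Consequently $P\times[0,1[^I$ is a PL manifold, and the given point belongs to its boundary.

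Thus $\tC$ is a compact PL manifold whose interior $\mu^{-1}(C)$ is subanalytically homeomorphic to an open ball, of dimension $k$ say. We may suppose $k\geq1$. By the collar theorem, the complement of the apex in $\tC\cup\tc(\partial\tC)$ is subanalytically homeomorphic to this open ball. So $\tC\cup\tc(\partial\tC)$ is subanalytically homeomorphic to $S^k$, and it is a PL sphere by (S3). The cone is the star of a vertex, hence a PL ball, and Newman's theorem concludes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:CW} and \ref{thm:regular}}\label{sec:proofs}

The closures of the sets \eqref{equa:shear} will appear as quotients of balls. We recognize them by the next criterion.

\begin{proposition}\label{prop:quotient}
Let $D$ be a PL ball and let $G\colon D\to P$ be a continuous subanalytic surjection. Suppose that each fibre of $G$ is either a single interior point or a collapsible subpolyhedron of $\partial D$. Then the pair $(P,G(\Int D))$ is homeomorphic to $(D,\Int D)$.
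\end{proposition}

\begin{proof}
If $\dim D\leq1$, the map $G$ is injective. Otherwise, set $\Sigma=\partial D$, $m=\dim\Sigma$ and $\Sigma'=G(\Sigma)$. The set $\Sigma'$ is compact and subanalytic, so it can be triangulated. Let $g\colon\Sigma\to\Sigma'$ be the restriction of $G$.

Let $p\in\Sigma'$ and $F=g^{-1}(p)$. We compare two bases of neighborhoods of $F$. The first one consists of the preimages of the open conical neighborhoods of $p$. By (T1), after deleting $F$, they have the homotopy type of the link of $p$ and the inclusions between them are homotopy equivalences. The second one consists of the interiors of nested regular neighborhoods of $F$, which are balls. After deleting $F$, they have the homotopy type of $S^{m-1}$, and the inclusions are again homotopy equivalences. Interlacing the two bases shows that the link of $p$ has the homotopy type of $S^{m-1}$. By (T2), $\Sigma'$ is a topological manifold.

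The regular neighborhoods also show that $g$ satisfies the hypothesis of (T3). So $g$ is a uniform limit of homeomorphisms $h_l\colon\Sigma\to\Sigma'$. By (T4), after passing to a subsequence, each $h_{l+1}h_l^{-1}$ is joined to the identity by an isotopy moving points less than $2^{-l}$. Concatenating these isotopies, we get a homotopy $g_t\colon\Sigma\to\Sigma'$, $t\in[0,1]$, such that $g_1=g$ and $g_t$ is a homeomorphism for $t<1$.

Write $D=\tc\Sigma$, with the apex at $t=0$. The surjection
$$\tc\Sigma\to\tc\Sigma',\qquad [x,t]\mapsto[g_t(x),t],$$
has the same fibres as $G$. It induces a homeomorphism $P\to\tc\Sigma'$ sending $G(\Int D)$ onto the open cone. As $\Sigma'$ is homeomorphic to $\Sigma$, the result follows.
\end{proof}

The fibres to which we apply this criterion are of the following kind.

\begin{proposition}\label{prop:cone}
Let $Q$ be a union of closed faces of $[0,1]^N$, and let $R\subset\R^N$ be a product of closed intervals of length less than $1$. If $Q\cap R$ is not empty, it is a cone.
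\end{proposition}

\begin{proof}
Write $R\cap[0,1]^N=\prod_v J_v$. Each interval $J_v$ contains at most one of the points $0$ and $1$. Let $p_v$ be this point if there is one, and any point of $J_v$ otherwise. Cutting each $J_v$ at $p_v$, we subdivide $\prod_vJ_v$ into cubes.

If a face of $[0,1]^N$ meets $R$, the intersection is a product whose factor of index $v$ is $\{p_v\}$ or $J_v$. It is therefore a union of cubes of the subdivision having $p=(p_v)$ as a vertex. So $Q\cap R$ is a subcomplex equal to the closed star of $p$. It is the cone with apex $p$ on the union of its cubes which do not contain $p$.
\end{proof}

Finally, the map $s$ can be made analytic on the cells without changing its jumps.

\begin{proposition}\label{prop:smooth}
There is a continuous map $\eta\colon X\to\R^N$ such that $s+\eta$ is analytic on each cell of $X$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:fibres}, the closure of a cell $C$ is the union of the cells $C'$ with $Q(C',C)\neq\emptyset$. Since $\dim(\ov C\setminus C)<\dim C$, we can add the cells one at a time, by increasing dimension, keeping their union closed.

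Suppose that $\eta$ is defined on such a union $X'$, and let $C$ be the next cell. Extend $\eta$ to a continuous map $\eta'$ on $X$. The map $s+\eta'$ is continuous on $C$. By Whitney's approximation theorem, there is an analytic map $\varphi\colon C\to\R^N$ with
$$|\varphi(x)-s(x)-\eta'(x)|<\min(1,\operatorname{dist}(x,X'))\qquad\text{for all }x\in C.$$
Setting $\eta=\varphi-s$ on $C$ extends $\eta$ continuously to $X'\cup C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CW}]
Take the decomposition of Proposition~\ref{prop:adapted}. By Definition~\ref{def:fibred}, each cell $C$ of $X$ is an analytic submanifold which $f$ sends onto a cell of $Y$ by an analytic submersion. As we have just seen, $\ov C\setminus C$ is a union of cells of lower dimension. By Propositions~\ref{prop:fibres} and~\ref{prop:ball}, $\mu\colon\tC\to\ov C$ is a characteristic map for $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
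We keep the same decomposition. We may take any $N\geq\#V+n+1$, by adding zero coordinates to $s$ and to the points of the sets $\tC$. The lattice $(\frac12\Z)^N$ decomposes $\T^N$ into open cubes $\sigma$ of all dimensions, whose closures are embedded. We identify each of them with one of its lifts to $\R^N$. The sets $E(C,\sigma)$ of \eqref{equa:shear} form a finite partition of $X\times\T^N$.

Fix $C$ and $\sigma$. By Proposition~\ref{prop:ball}, $D=\tC\times\ov\sigma$ is a PL ball with interior $\mu^{-1}(C)\times\sigma$. Consider the continuous subanalytic map
$$G\colon D\to X\times\T^N,\qquad G(y,u)=(\mu(y),\,y+u).$$
By Proposition~\ref{prop:fibres}(i), it sends $\Int D$ onto $E(C,\sigma)$. Hence $G(D)=\ov{E(C,\sigma)}$.

$\bullet$ \emph{This closure is a union of members of the partition.} By Proposition~\ref{prop:fibres}(ii), its part over a cell $C'$ is
$$\{(w,\,s(w)+z)\mid w\in C',\ z\in Q(C',C)+\ov\sigma\}.$$
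The sum of a face of $[0,1]^N$ and of $\ov\sigma$ is a product of intervals with endpoints in $\frac12\Z$. So $Q(C',C)+\ov\sigma$ is a union of cubes $\sigma'$, and the displayed set is the union of the corresponding $E(C',\sigma')$.

$\bullet$ \emph{This closure is a ball with interior $E(C,\sigma)$.} Suppose $G(y,u)=G(y',u')$. Then $y+u-y'-u'$ belongs to $(2\Z)^N$ and has norm at most $3/2$, so it vanishes. Set $w=\mu(y)$ and $z=y+u\in\R^N$, and let $C'$ be the cell containing $w$. The fibre of $G$ through $(y,u)$ is thus
$$\{(y',\,z-y')\mid y'\in\mu^{-1}(w)\cap(z-\ov\sigma)\}.$$
It is a subpolyhedron of $D$, affinely isomorphic to
$$Q(C',C)\cap\big(z-s(w)-\ov\sigma\big).$$
By Proposition~\ref{prop:cone}, it is a cone, hence collapsible. If $w\in C$, it is a single point. If $w\notin C$, it is contained in $\partial\tC\times\ov\sigma\subset\partial D$. Proposition~\ref{prop:quotient} applies and proves the claim.

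$\bullet$ \emph{The cells can be made analytic.} Let $\eta$ be given by Proposition~\ref{prop:smooth}. The homeomorphism $(x,z)\mapsto(x,z+\eta(x))$ of $X\times\T^N$ transforms our partition into another one with the two properties above. The new cells are the images of the products $C\times\sigma$ by the analytic automorphisms
$$(x,u)\mapsto\big(x,\,(s+\eta)(x)+u\big)$$
of $C\times\T^N$. They are analytic submanifolds, and each of them projects onto its cell $C$ by an analytic submersion. This is the required regular cell decomposition.

For the last assertion, a complex torus of dimension $d$ is isomorphic to $\T^{2d}$ as a real analytic manifold, and the decomposition of $Y$ is regular by Theorem~\ref{thm:CW}.
\end{proof}

\section{Remarks and comments}\label{sec:remarks}

\paragraph{\bf Algebraic maps}
A morphism of complex algebraic varieties extends to a morphism between suitable compactifications. We can apply the two theorems to this extension, with the original varieties placed in $\cA$ and $\cB$. These varieties are then finite unions of cells. In Theorem~\ref{thm:regular} one may take for $A$ a power of an elliptic curve, so that $X\times A\to Y$ is again algebraic, and is projective if $f$ is.

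\medskip
\paragraph{\bf Bivariant homology}
The factor $A$ causes no loss of information in the bivariant homology $H$ of \cite{FM}. Let $\theta\in H(X\times A\to X)$ be the orientation class, and let $\omega\in H^*(X\times A)$ be the pull-back of the cohomology class of a point of $A$. Then $\mathrm{pr}_*(\omega\cdot\theta)=1$, and therefore
$$\mathrm{pr}_*(\omega\cdot\theta\cdot\gamma)=\gamma\qquad\text{for all }\gamma\in H(X\to Y).$$
So $H(X\to Y)$ is a direct summand of the bivariant homology of a map which is cellular for regular decompositions. If $\cA$ contains the level sets of a constructible function on $X$, its pull-back to $X\times A$ is constant on the cells.

\medskip
\paragraph{\bf The role of the torus}
Without the torus, the obvious way to repair a non-regular cell of $X$ is to cut the cell of $Y$ below it. This cuts all the other cells over the same base, and may destroy their regularity. The shear \eqref{equa:shear} avoids this interaction, since it never cuts the target. The simplest instance is the Whitney umbrella, as in \cite[Example 2.1]{DLS}.

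\begin{example}
Let $Y$ be the triangle $\{(x,y)\in\R^2\mid |y|\leq x\leq1\}$, with interior $B$. Let $C$ be the graph of $z=y^2/x^2$ over $B$, and let $f\colon X=\ov C\to Y$ be the projection. The map
$$[0,1]\times[-1,1]\to X,\qquad(x,t)\mapsto(x,tx,t^2),$$
is a characteristic map for $C$. It folds the edge $x=0$ onto the segment $f^{-1}(0)$. Two sheets of $C$ approach the point $(0,0,1/2)$, so no regular decomposition of $X$ has $C$ as a cell.

The function $t=y/x$ records the direction of approach to the origin. The closure of its graph over $C$ is an embedded square, in which the two sheets are separated. The map $s$ of \eqref{equa:s} plays this role for all the cells at once, and Proposition~\ref{prop:cone} ensures that the graphs remain balls when they are thickened by the cubes $\sigma$.
\end{example}

\end{document}
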